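\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Prandtl--Batchelor flows with critical layers]{Prandtl--Batchelor flows with critical layers on an annulus}
\author{Claude}
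\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced steady Navier--Stokes equations on an annulus with viscosity $\e^2$. Fei, Gao, Lin and Tao showed that the rotating shear flow selected by the Prandtl--Batchelor theory is an inviscid limit if it is positive and the walls move almost rigidly. We prove this for shear flows which change sign any number of times, and for nowhere vanishing wall velocities of any size and either direction. The only hypothesis is a nondegeneracy condition, which holds for an open dense set of forces and always holds without force. The zeros of the shear flow open into cat's eyes. These change the velocity throughout the annulus by an amount of order $\e^{1/2}$, which we compute. We also show that the hypothesis cannot be dropped: for certain resonant data, no steady solution is close to the Prandtl expansion.
\end{abstract}
\maketitle

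\section{Introduction}

In a closed container the steady Euler equations have infinitely many solutions, so the inviscid limit of steady Navier--Stokes flows begins with a question of selection. Prandtl \cite{P} and Batchelor \cite{B} answered it for regions filled with closed streamlines, where the limiting vorticity has to be constant. Gui, Xie and Xu \cite{GXX} gave a version with no assumption on the streamlines. For circular walls the constant is fixed by the Batchelor--Wood formula \cite{B,W}. The corresponding boundary layers were constructed in perturbative settings by Kim \cite{K} and by Drivas, Iyer and Nguyen \cite{DIN}. Fei, Gao, Lin and Tao proved that the selected flow is attained, first on a disk \cite{FGLT1} and then, with a force of the size of the viscosity, on an annulus \cite{FGLT2}. Related constructions are given in \cite{CFLZ,FPZ,PZZ}.

The theorem of \cite{FGLT2} assumes that the wall velocities are close to positive constants and that the selected flow $u_e(r)\be_\theta$ is positive. A remark there describes positivity as sharp, because a zero of $u_e$ can open into cat's eyes. Recently Jia and Tao \cite{JT} treated an unforced periodic channel whose walls move in opposite directions with nearly constant speeds. They left the counter-rotating annulus open.

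In \cite{JT} the limit has constant vorticity, so the eyes have no vorticity gradient to act on. With a force there is such a gradient. The wall layers perturb the stream function by $O(\e)$ and so create eyes of width $\e^{1/2}$. This is much larger than the width $\e^{2/3}$ of a viscous critical layer. One is then in the regime of the nonlinear critical layer, described formally by Benney and Bergeron \cite{BB}, Davis \cite{D} and Haberman \cite{H}. In this paper we construct Prandtl--Batchelor flows which contain such layers.

Let $\mathcal A=\{r_0<r<r_1\}$, where $0<r_0<r_1=1$. We consider
\begin{equation}\label{ns}
\begin{cases}
\bu^\e\cdot\nabla\bu^\e+\nabla p^\e-\e^2\Delta\bu^\e=\e^2\mathbf F,\quad \nabla\cdot\bu^\e=0&\text{in }\mathcal A,\\
\bu^\e=g_i(\theta)\be_\theta&\text{on }r=r_i,\ i=0,1.
\end{cases}
\end{equation}
Here $\bu^\e=u^\e\be_\theta+v^\e\be_r$ and $\mathbf F=F_u\be_\theta+F_v\be_r$. Throughout, the data are smooth and $g_0,g_1$ have no zeros. We write $\av{\cdot}$ for the mean in $\theta$ and put $\bar F_u=\av{F_u}$. As in \cite{FGLT2}, the selected shear flow solves
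\begin{equation}\label{ue}
\mathcal Lu_e:=u_e''+\frac{u_e'}r-\frac{u_e}{r^2}=-\bar F_u,\qquad u_e(r_i)=\sgn(g_i)\av{g_i^2}^{1/2}.
\end{equation}
The Prandtl layer $u_{p,i}(\theta,Z)$ at $r=r_i$ solves
\begin{equation}\label{pr}
\begin{cases}
(u_e(r_i)+u_{p,i})\p_\theta u_{p,i}-\big(\int_0^Z\p_\theta u_{p,i}\,dZ'\big)\p_Zu_{p,i}=r_i\p_Z^2u_{p,i},\\
u_{p,i}|_{Z=0}=g_i-u_e(r_i),\qquad u_{p,i}|_{Z=+\infty}=0,
\end{cases}
\end{equation}
and is constructed in Section 2. The approximate solution is
\[
\bu^a=\Big(u_e(r)+\sum_{i=0,1}u_{p,i}\Big(\theta,\frac{|r-r_i|}\e\Big)\Big)\be_\theta .
\]
Denote the zeros of $u_e$ by $\varrho_k$, and call $\{r=\varrho_k\}$ the critical circles. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] The zeros of $u_e$, if there are any, are simple.
\item[(H2)] The Rayleigh equation
\begin{equation}\label{ray}
\Delta\phi+\mathrm{p.v.}\Big(\frac{\bar F_u}{u_e}\Big)\phi=0,\qquad \av\phi=0,
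\end{equation}
has no nonzero solution in $H^1_0(\mathcal A)$.
\end{itemize}
The product in \eqref{ray} is explained in Section 2.3. Under (H1) and (H2), let $\phi_1\in H^1(\mathcal A)$ be the solution of \eqref{ray} with
\[
\phi_1|_{r=r_i}=b_i-\av{b_i},\qquad b_i(\theta)=(-1)^i\int_0^\infty u_{p,i}\,dZ .
\]
For a continuous periodic function $h$, set
\begin{equation}\label{W}
W(h)=\lim_{K\to\infty}\Big(2K-\int_{\max h}^{K^2}\frac{dc}{\av{\sqrt{c-h}\,}}\Big).
\end{equation}
This number is positive unless $h$ is constant. With $\boldsymbol\delta$ denoting a Dirac mass, define $u_{1/2}(r)$ by
\begin{equation}\label{uhalf}
\mathcal Lu_{1/2}=\sum_k\bar F_u(\varrho_k)\,W\Big(\frac{2\phi_1(\cdot,\varrho_k)}{u_e'(\varrho_k)}\Big)\boldsymbol\delta_{\varrho_k},\qquad u_{1/2}(r_0)=u_{1/2}(1)=0 .
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. There are $\e_0,\rho_0,C>0$ such that for $0<\e<\e_0$ the problem \eqref{ns} has a smooth solution with
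\begin{equation}\label{rate}
\|\bu^\e-\bu^a\|_{L^\infty(\mathcal A)}\le C\e^{1/2}.
\end{equation}
Every solution with $\|\bu^\e-\bu^a\|_{L^\infty}\le\rho_0$ satisfies \eqref{rate}. If $\mathbf F$ vanishes near the critical circles, in particular if there are none, then $\e^{1/2}$ can be replaced by $\e$.

Moreover, as $\e\to0$ the vorticity of these solutions converges to that of $u_e\be_\theta$, and
\begin{equation}\label{corr}
\e^{-1/2}\big(\bu^\e-u_e\be_\theta\big)\longrightarrow u_{1/2}\be_\theta ,
\end{equation}
both uniformly on compact subsets of $\mathcal A$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathbf F=0$, and let $g_0,g_1$ be any smooth functions without zeros. For small $\e$, the problem \eqref{ns} has a solution with $\|\bu^\e-\bu^a\|_{L^\infty}\le C\e$.
\end{corollary}

One might hope that the selected flow and its Prandtl layers are attained for every force. This is false.

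\begin{theorem}\label{neg}
There are smooth data $g_0<0<g_1$ and $\mathbf F$, and numbers $\e_0,\rho_0>0$, with the following properties. The function $u_e$ has exactly one zero, which is simple. For $0<\e<\e_0$, the problem \eqref{ns} has no solution with $\|\bu^\e-\bu^a\|_{L^\infty}\le\rho_0$.
\end{theorem}

\begin{remark}
By Lemma \ref{gen}, (H1) and (H2) hold if $u_e$ has no zeros or if $\bar F_u=0$. For given $g_0,g_1$ they hold on an open dense set of forces. Thus Theorem \ref{main} recovers the conclusion of \cite{FGLT2} for any fixed data covered there, and shows that $u_e$ need not be positive. Corollary \ref{cor} settles the case left open in \cite{JT}.
\end{remark}

\begin{remark}
The exponent in \eqref{rate} is optimal, since Lemma \ref{gen} gives data with $u_{1/2}\not\equiv0$. Comparing \eqref{uhalf} with \eqref{ue}, each chain of eyes acts on the mean flow as if the force were switched off on a ring of width $\e^{1/2}W$. The principal value in \eqref{ray} and the jump of the mean vorticity across the eyes are features of the formal theory \cite{BB,D,H}. Here they are derived from \eqref{ns}.
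\end{remark}

\begin{remark}
We do not prove uniqueness. We also do not treat multiple zeros of $u_e$ or wall velocities with zeros.
\end{remark}

We now describe the proof. Instead of expanding to high order and inverting the linearized operator, we prove a priori estimates for all solutions which are uniformly close to $\bu^a$.

{\bf Step 1: Vorticity estimates.} The diffusive flux of vorticity through a closed streamline is determined by the force. Combined with a Poincar\'e inequality along streamlines, this bounds the vorticity in $H^1$ outside the wall layers.

{\bf Step 2: Estimates near the walls.} We compare the solution with a Prandtl layer attached to an outer flow which is built from the solution itself. The main estimate is a nonlinear form of the positivity estimate of Guo and Nguyen \cite{GN} and of \cite{FGLT2}. It rests on the divergence form equation for the direction of the flow, which Hamel and Nadirashvili \cite{HN} used for the Euler equations. A lower order term is then removed by compactness. Cutoffs along streamlines and a compactness argument also appear, for the linearized problem, in \cite{JT}.

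{\bf Step 3: Estimates near the critical circles.} After rescaling by the width of the eyes, the vorticity converges to an explicit profile. Up to a constant, this profile is odd across the critical circle. Oddness gives the principal value in \eqref{ray}, and the behavior at infinity gives \eqref{uhalf}.

{\bf Step 4: Existence.} We deform the data to rotationally symmetric data with the same $u_e$, and compute the Leray--Schauder degree from the symmetry.

Section 2 constructs the terms of the expansion. Sections 3--6 carry out the four steps, and Section 7 proves Theorem \ref{neg}.

\section{Construction of the approximate solution}

\subsection{Equations on a cylinder}
Put $x=\theta$, $y=\log r$, $y_k=\log\varrho_k$ and $\Omega=\T\times(\log r_0,0)$. We multiply all velocities, including $\bu^a$, by $r$, and write
\[
\bu=(u,v)=r(u^\e,v^\e)=(\psi_y,-\psi_x).
\]
Except in Section 6, derivatives and integrals now refer to $(x,y)$. Let $\omega$ be the vorticity of $\bu^\e$, and put $m=e^{2y}$ and $\cF=r(-F_v,F_u)$. Then
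\begin{equation}\label{vort}
\Delta\psi=m\omega,\qquad \bu\cdot\nabla\omega=\e^2\dv\bj,\qquad \bj=\nabla\omega+\cF .
\end{equation}
On a wall, the tangential momentum equation reads $\p_x(p^\e+g_i^2/2)=\e^2j_2$. Hence $\bj$ has no flux through the walls. By \eqref{vort}, it has none through any streamline which is a graph over $\T$. If $q=v/u$ and $[\,\cdot\,]$ denotes the mean in $x$ along such a streamline, this says that
\begin{equation}\label{flux}
[\,j_2-qj_1]=0 .
\end{equation}
For the shear flow we put $U=\psi_e'=ru_e$. Its vorticity satisfies $U'=m\omega_e$ and $\omega_e'=-\av{\cF_2}$.

Near a wall we use \emph{wall coordinates}. After a translation and reflections in $x$ and $y$, the wall is $y=0$, the fluid lies in $y>0$, and the wall velocity $g=r_i|g_i|$ is positive. We take $\psi=\psi_e=0$ on the wall. Equations \eqref{vort} and \eqref{flux} keep their form, with $m=m_0e^{2\varsigma y}$ and $\varsigma=\pm1$. Let $\nabla^\perp=(-\p_y,\p_x)$. For every stream function with $u\ne0$, direct differentiation gives
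\begin{equation}\label{J}
\begin{gathered}
\bu\cdot\nabla\bu=u^2\nabla^\perp q,\qquad \bu\cdot\nabla(m^{-1}\Delta\psi)=-\dv J(\bu),\\
J(\bu):=m^{-1}\big(u^2\nabla q-\varsigma|\bu|^2\be_1\big).
\end{gathered}
\end{equation}

\subsection{Prandtl equations and their solvability}
In von Mises variables, \eqref{pr} becomes
\begin{equation}\label{pme}
\cU_x=\tfrac12(\cU^2)_{SS}\quad\text{in }\T\times(0,\infty),\qquad \cU|_{S=0}=g .
\end{equation}

\begin{lemma}\label{prl}
Let $g>0$ be smooth and $U_0=\av{g^2}^{1/2}$. Then \eqref{pme} has a unique smooth solution with $\min g\le\cU\le\max g$. The function $\cU-U_0$ and all its derivatives are $O(e^{-cS})$. On compact sets of data these bounds are uniform, and $\cU$ depends continuously on $g$.
\end{lemma}

\begin{proof}
Solve the equation for $x>0$, $0<S<L$. Prescribe the value $\min g$ at $x=0$ and at $S=L$, and the value $\min g+\chi(x)(g-\min g)$ at $S=0$. Here $\chi$ is nondecreasing, vanishes near $0$, and equals $1$ for $x\ge1$. The solution lies between $\min g$ and $\max g$, so the equation is uniformly parabolic and the usual local estimates hold \cite{LSU}. By comparison, $\cU(x+2\pi n,S)$ is nondecreasing in $n$. Letting $n\to\infty$ and then $L\to\infty$ gives a solution of \eqref{pme}. The function $\av{\cU^2}$ is affine and bounded, so it equals $U_0^2$.

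For two positive bounded periodic solutions, Kato's inequality shows that $\av{(\cU_1^2-\cU_2^2)_+}$ is convex in $S$. Being bounded, it is nonincreasing. This gives uniqueness, and the maximum principle on each set $\{S\ge n\}$.

The function $w=\cU^2$ solves $w_x=\cU w_{SS}$. Apply Harnack's inequality on $S=n+1$ to $\sup_{S\ge n}w-w$ and to $w-\inf_{S\ge n}w$, and use periodicity. It follows that the oscillation of $w$ over $\{S\ge n\}$ decays geometrically. Thus
\begin{equation}\label{osc}
|\cU^2-U_0^2|\le Ce^{-cS}\operatorname{osc}(g^2).
\end{equation}
Local estimates give the decay of the derivatives, and uniqueness gives continuous dependence.
\end{proof}

Define $u^P(x,Y)=\cU(x,S)$, where $Y=\int_0^S dS'/\cU$, and put
\[
v^P=-\int_0^Yu^P_x\,dY',\qquad P=-\int_Y^\infty(u^P-U_0)\,dY',\qquad b=-P|_{Y=0}.
\]
Then
\begin{equation}\label{prY}
u^Pu^P_x+v^Pu^P_Y=u^P_{YY}=P_{YYY}.
\end{equation}
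Setting $Z=r_iY$ and undoing the reflections, $(u^P-U_0)/r_i$ and $b$ become $u_{p,i}$ and $b_i$. Near the wall, $\bu^a=(U+P_Y(x,y/\e),0)+O(\e)$.

We shall use the following example, in which $\eta_0\neq0$ is small:
\begin{equation}\label{ex}
\text{if $g^2=1+\eta_0\cos x$, then the first Fourier coefficient of $b$ is nonzero.}
\end{equation}
Indeed, by \eqref{osc}, $(\cU^2-1)/\eta_0\to\operatorname{Re}e^{ix-\sqrt i\,S}$ as $\eta_0\to0$, with a uniform exponential bound. Hence $b=\int_0^\infty(1-1/\cU)\,dS=\frac{\eta_0}2\cos(x-\frac\pi4)+o(\eta_0)$.

\subsection{Linearized Euler equation and its solvability}
Assume (H1). On the cylinder, \eqref{ray} reads $\Delta\phi=V\phi$, where $V=\mathrm{p.v.}(m\omega_e'/U)$. A primitive $\Lambda$ of $V$ has only logarithmic singularities, and $V\phi$ means $(\Lambda\phi)_y-\Lambda\phi_y$. For $f\in H^1_0(\log r_0,0)$,
\begin{equation}\label{form}
\Big|\int\Lambda\,(|f|^2)'\,dy\Big|\le C\|\Lambda\|_2\|f\|_2^{1/2}\|f'\|_2^{3/2}.
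\end{equation}
So the Dirichlet operator $\mathcal H=-\p_y^2+V$ is self-adjoint, is bounded below and has compact resolvent. Its eigenvalues depend continuously on $\Lambda\in L^2$. The eigenvalue equation is a first order system for $(f,f'-\Lambda f)$ with integrable coefficients. Hence solutions are determined by their Cauchy data at a wall, and the eigenvalues are simple.

Condition (H2) says that no eigenvalue equals $-n^2$ for an integer $n\ge1$. In that case $\phi_1$ exists and is unique.

Let $\mathfrak u(y)=u_e(e^y)$. Away from the zeros we have $V+1=\mathfrak u''/\mathfrak u$. There a solution $f=\mathfrak u\mathfrak g$ of $f''=(V+n^2)f$ satisfies
\begin{equation}\label{quot}
(\mathfrak u^2\mathfrak g')'=(n^2-1)\mathfrak u^2\mathfrak g .
\end{equation}
If $f$ is real and $\zeta_0\in C_c^\infty(\{\mathfrak u\neq0\})$, two integrations by parts give
\begin{equation}\label{var}
\int\frac{\zeta_0''-(V+1)\zeta_0}{\mathfrak u}f^2\,dy=2\int\zeta_0\mathfrak u\big(\mathfrak g'^2+(n^2-1)\mathfrak g^2\big)dy .
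\end{equation}

\begin{lemma}\label{gen}
{\rm(i)} {\rm(H1)} and {\rm(H2)} hold if $u_e$ has no zeros, or if $\bar F_u=0$.

{\rm(ii)} For fixed $g_0,g_1$, they hold on an open dense set of $\mathbf F\in C^\infty(\overline{\mathcal A})$.

{\rm(iii)} $W(\lambda h)=\sqrt\lambda\,W(h)$ for $\lambda>0$, and $W(h)\ge2\av{\sqrt{\max h-h}\,}$.

{\rm(iv)} Let $g_0=-1$, let $g_1>0$ be as in \eqref{ex}, and let $\mathbf F$ be a small nonzero constant multiple of $\be_\theta$. Then {\rm(H1)} and {\rm(H2)} hold and $u_{1/2}\not\equiv0$.
\end{lemma}

\begin{proof}
(i) In the first case, multiply \eqref{quot} by $\mathfrak g$ and integrate. In the second case $u_e$ is a nonzero combination of $r$ and $1/r$, and $V=0$.

(ii) Every smooth function with the boundary values \eqref{ue} is some $u_e$, and a small change of $u_e$ is produced by a small change of $\mathbf F$. Condition (H1) is open and dense. Given (H1), condition (H2) is open by continuity of the eigenvalues. For density, replace $\mathfrak u$ by $\mathfrak u+\lambda\zeta_0$. Here $\zeta_0\not\equiv0$ is supported between a wall and the nearest zero, and $\zeta_0\mathfrak u\ge0$. By \eqref{var}, each of the finitely many eigenvalues of the form $-n^2$ has positive derivative at $\lambda=0$.

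(iii) The scaling is clear. Let $H(c)=\av{\sqrt{c-h}\,}$. Then $H(K^2)-K\to0$, and $1/H\le2H'$ by Jensen's inequality. Hence $W(h)\ge2H(\max h)$.

(iv) The hypotheses hold by (i) and openness, and there is exactly one zero $y_1$. By (iii), it suffices to show that $\phi_1(\cdot,y_1)\not\equiv0$. Otherwise each Fourier coefficient $f$ of $\phi_1$ vanishes at $\log r_0$ and at $y_1$. The point $y_1$ is a regular singular point with exponents $0$ and $1$, so $\mathfrak g=f/\mathfrak u$ is smooth up to $y_1$. By \eqref{quot}, $f=0$ on $(\log r_0,y_1)$, and hence everywhere. This contradicts \eqref{ex}.
\end{proof}

\section{Vorticity estimates}

In Sections 3--5 we assume (H1) but not (H2). For $\alpha\in[0,1]$ consider the data
\begin{equation}\label{hom}
g_{i,\alpha}=\sgn(g_i)\big((1-\alpha)\av{g_i^2}+\alpha g_i^2\big)^{1/2},\qquad \mathbf F_\alpha=(1-\alpha)\bar F_u\be_\theta+\alpha\mathbf F .
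\end{equation}
They all have the same $u_e$. A sequence of solutions with such data is called \emph{admissible} if
\[
\e\to0,\qquad \alpha\text{ converges},\qquad \|\bu-\bu^a\|_\infty\to0 .
\]
We fix an admissible sequence and normalize $\psi$ so that $\psi\to\psi_e$ uniformly. We omit the index of the sequence and the parameter $\alpha$, and pass to subsequences freely. The symbols $\lesssim$, $O$ and $o$ refer to this sequence.

\subsection{Estimates on bands of streamlines}
A \emph{band} of speed $T$ and width $H\le1$ is a region between two streamlines, both graphs over $\T$, in which $|u|\simeq T$ and $|v|\lesssim T$, and across which $\psi$ varies by $TH$. We always require that $\tau:=\e/\sqrt T\le H$. A \emph{strip} is a band with $T=1$ and $H=\e$.

\begin{lemma}\label{band}
Let $\bu\cdot\nabla\vartheta=\e^2\dv\mathbf k$, where $\mathbf k=\nabla\vartheta+\mathbf f$ has no flux through the streamlines. Put $e(\Sigma)=\int_\Sigma|\nabla\vartheta|^2+|\mathbf f|^2$.

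{\rm(i)} On a band, $\|\vartheta-[\vartheta]\|^2_{L^2(\Sigma)}\lesssim\tau^2e(\Sigma)$. If $H\simeq\tau$, then $[\vartheta]$ can be replaced by a constant.

{\rm(ii)} Two disjoint bands $\Sigma,\Sigma'$ with the same $T,H$ contain streamlines which bound a region $D$ with
\[
\Big|\int_D\mathbf k\cdot\nabla\vartheta\Big|\lesssim\frac\tau H\,e(\Sigma\cup\Sigma').
\]

{\rm(iii)} For consecutive strips $\Sigma_{-n},\dots,\Sigma_n$,
\[
\int_{\Sigma_0}|\nabla\vartheta|^2\lesssim\sum_{|l|\le n}\int_{\Sigma_l}\big(e^{-cn}|\nabla\vartheta|^2+e^{-c|l|}|\mathbf f|^2\big).
\]
\end{lemma}

\begin{proof}
(i) We may assume $H\simeq\tau$. In the coordinates $(x,s)$, $s=\psi$, the equation is
\begin{equation}\label{vm}
\p_x(\vartheta-\e^2k_1/u)=\e^2\p_s(k_2-qk_1).
\end{equation}
Put $s=T\tau s'$, so that $s'$ ranges over an interval of length $\simeq1$. Then $\e^2\p_s=\tau\p_{s'}$, $\e^2/|u|\lesssim\tau$ and $|\p_{s'}\vartheta|\lesssim\tau|\nabla\vartheta|$. Average \eqref{vm} against a fixed bump function of $s'$ and apply the Poincar\'e inequality in $x$. Then apply the Poincar\'e inequality in $s'$.

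(ii) Since $\int_D\vartheta\,\bu\cdot\nabla\vartheta=0$ and the flux vanishes,
\[
\int_D\mathbf k\cdot\nabla\vartheta=\int_{\p D}(\vartheta-[\vartheta])\,\mathbf k\cdot\mathbf n .
\]
By (i), the mean of the modulus of the right side over all choices of the two streamlines is $O(\tau H^{-1}e(\Sigma\cup\Sigma'))$.

(iii) Let $a_l$ and $a_l'$ be the integrals of $|\nabla\vartheta|^2$ and $|\mathbf f|^2$ over $\Sigma_{-l}\cup\dots\cup\Sigma_l$. By (ii), $a_l\le C(a_{l+1}-a_l)+Ca'_{l+1}$. Hence $a_l\le\frac C{C+1}a_{l+1}+a'_{l+1}$, and we iterate.
\end{proof}

\subsection{Estimates outside the wall layers}
Call a closed interval $I\subset[\log r_0,0]$ \emph{regular} if $U\ne0$ on $I$. On $\T\times I$ we have $|u|\simeq1$, so the streamlines there are graphs.

Let $\ell=K_0\e|\log\e|$, with $K_0$ large. Let $\Omega_\ell$ be $\Omega$ without the two bands along the walls across which $\psi$ varies by $\ell$. On $\Omega_\ell$, the Prandtl profiles are $O(\e^{10})$.

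On each component of $\{U\ne0\}$, define $\Gamma(s)=[\omega]$ on the streamline $\{\psi=s\}$. Near a wall we redefine $\Gamma(s)=\Gamma(\ell)$ for $s<\ell$, in wall coordinates. Let $G$ be the convolution of $\Gamma$ with an even mollifier of width $\e$.

\begin{lemma}\label{out}
Let $I$ be regular.

{\rm(i)} We have $\|\omega\|_{H^1(\Omega_\ell)}\lesssim1$, and $\omega\to\omega_e$ locally uniformly in $\Omega$.

{\rm(ii)} On the range of $\psi$ over $\T\times I$ we have $|G'|\lesssim1$ and $|G-\Gamma|\lesssim\e$, and $(G-\Gamma)/\e\rightharpoonup0$. Every strip $\Sigma\subset\Omega_\ell\cap(\T\times I)$ satisfies $\|\omega-G(\psi)\|_{L^2(\Sigma)}\lesssim\e^{3/2}$.

{\rm(iii)} If $\xi\in H^1_0(\T\times I)$ vanishes within distance $d\ge\sqrt\e$ of the walls, then
\[
\Big|\int m(\omega-G(\psi))\xi\Big|\lesssim\e^2d^{-1}\|\nabla\xi\|_2 .
\]

{\rm(iv)} If $\cF=0$ near $y=y_k$, then there are constants $c_k$ with $\|\omega-c_k\|_{H^1}\lesssim\e^2$ on a fixed neighborhood of this circle.
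\end{lemma}

\begin{proof}
Since $\bu$ is bounded, the Stokes estimate gives $\e^2\|\bu\|_{H^2}\lesssim1+\|\bu\|_{H^2}^{1/2}$. Thus $\|\nabla\omega\|_2\lesssim\e^{-4}$. Lemma \ref{band}(iii), with $n\simeq\ell/\e$, now yields
\begin{equation}\label{strip}
\int_\Sigma|\nabla\omega|^2\lesssim\e^{cK_0-8}+\e\lesssim\e
\end{equation}
for the strips in (ii). Sum over these strips, and apply Lemma \ref{band}(ii) across each critical circle. This bounds $\nabla\omega$ in $L^2(\Omega_\ell)$. Since $\omega\to\omega_e$ in distributions, the $H^1$ bound follows.

Around an interior point there is therefore a circle, of radius between $\rho$ and $\sqrt\rho$, on which $\omega$ has oscillation $O(|\log\rho|^{-1/2})$. Inside it, Stampacchia's maximum principle increases the oscillation by at most $C\rho$. The constant does not depend on $\e$, because the drift drops out when \eqref{vort} is tested with $(\omega-c)_\pm$. So $\omega$ is locally equicontinuous, which proves (i).

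By \eqref{strip}, $\int|\Gamma'|^2\lesssim\e$ over every interval of length $\e$. This gives the bounds on $G$. As the mollifier is even, $G-\Gamma$ is the derivative of a function of size $O(\e^2)$ in $L^2$. Together with Lemma \ref{band}(i), this proves (ii).

For (iii), note that $\bu$ is bounded and $\omega$ is bounded in $L^2(\Omega_\ell)$. By the interior elliptic estimate, $\nabla\bu$ is $O(1/d)$ in $L^2(\operatorname{supp}\xi)$. Hence $\xi_1=m\xi/|u|$, as a function of $(x,s)$, satisfies
\[
\|\xi_1\|_2+\|\p_s\xi_1\|_{L^2_sL^1_x}\lesssim d^{-1}\|\nabla\xi\|_2 .
\]
Write $\xi_1=[\xi_1]+\p_x\Xi$ with $[\Xi]=0$. The integral in (iii) equals
\[
2\pi\int(\Gamma-G)[\xi_1]\,ds-\iint\p_x\omega\,\Xi\,dx\,ds .
\]
Integrate by parts in the first term, and use \eqref{vm} in the second.

In case (iv), Lemma \ref{band}(ii) gives $\int_{|y-y_k|<T}|\nabla\omega|^2\le C_T\,\e\int_{|y-y_k|<2T}|\nabla\omega|^2$ for small fixed $T$. We apply this four times.
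\end{proof}

\section{Stability estimates near the walls}

Fix $d_0<\frac18|\log r_0|$ such that $U\ne0$ within distance $4d_0$ of the walls. The next proposition removes the wall layers from $\psi$ and replaces them by boundary conditions.

\begin{proposition}\label{wall}
There are functions $\Psi$, bounded in $H^3(\Omega)$ and converging to $\psi_e$, such that $\Psi=\psi$ at distance at least $d_0/2$ from the walls and $\Psi=\psi+\e b_i$ on the $i$-th wall. Put
\[
\bar\Psi=\av\Psi,\quad \bar U=\bar\Psi',\quad \phi=\Psi-\bar\Psi,\quad A=\e+\|\phi\|_\infty,\quad M=A+\|\bar U-U\|_\infty .
\]
Then the following hold.

{\rm(a)} $|\bu-\bu^a|\lesssim M$ within distance $d_0$ of the walls. Also $\|\Psi-\psi\|_{H^1(\Omega_\ell)}\lesssim\sqrt\e M$, and $\Psi-\psi=O(\e)$ in $H^2_{\rm loc}(\Omega)$.

{\rm(b)} The function $\cE=m^{-1}\Delta\Psi-\Gamma(\Psi)$ satisfies $\cE/\e\rightharpoonup0$ in $L^2(\T\times I)$ for every regular $I$.

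{\rm(c)} Let $\sigma\to0$, $M\lesssim\sigma$ and $\e=o(\sigma)$. On each wall, a subsequence of $(\Psi_y-U)/\sigma$ converges uniformly to a function $a(x)$ with
\[
\|a'\|_\infty\lesssim\limsup A/\sigma,\qquad |\av a|\le C_0\|a'\|_\infty .
\]
The constant $C_0$ depends only on $r_0$ and the wall velocities.
\end{proposition}

\subsection{Error equation}
We use wall coordinates. Put $Y=y/\e$, $\cC=\T\times(0,3d_0)$ and $\cC'=\T\times(0,2d_0)$. Define the outer flow by
\[
\Delta\psi_o=mG(\psi)\ \text{ in }\cC,\qquad \psi_o|_{y=0}=\e b,\qquad \psi_o|_{y=3d_0}=\psi ,
\]
and let $\varphi=\psi_o-\psi_e-\e b$. By Lemma \ref{out}, $G(\psi)$ is uniformly Lipschitz and tends to $\omega_e$, and $\psi$ is bounded in $H^3_{\rm loc}(\Omega)$. So $\varphi$ is bounded in $H^3(\cC)$, and tends to zero in $C^1(\overline\cC)$ and in $C^2(\overline{\cC'})$. In particular
\[
\mu:=\e+\|(\nabla\varphi,\nabla\varphi_x)\|_{L^\infty(\cC')}\to0 .
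\]
Let $\chi_1(y)$ equal $1$ on $\cC'$ and vanish near $y=3d_0$. Put
\[
\psi_l=\chi_1\big(\e P(x,Y)-e^{-Y}\varphi\big),\qquad \psi^*=\psi_o+\psi_l,\qquad \tilde\psi=\psi-\psi^* .
\]
Denote the velocities of $\psi_o,\psi_l,\psi^*,\tilde\psi$ by $\bu_o,\bu_l,\bu^*,\bw$. Then $\tilde\psi\in H^1_0(\cC)$, $\bw=0$ on the wall, and $\|\bw\|_{L^\infty(\cC)}\to0$. Set
\[
q^*=v^*/u^*,\quad \tilde q=q-q^*,\quad \mathsf p=\e^{-1}P_{YY},\quad B=\|\bw\|_{L^2(\cC)},\quad E=B+\sqrt\e\mu .
\]
We have $w_2=u\tilde q+q^*w_1$. On $\cC'$,
\begin{equation}\label{star}
\begin{gathered}
|\p_x\bu^*|+|\nabla v^*|+|\nabla q^*|+|q^*|/y\lesssim1,\qquad |u^*_y-\mathsf p|\lesssim1+\mu\e^{-1}e^{-cY},\\
|\mathsf p|+\e|\nabla\mathsf p|\lesssim\e^{-1}e^{-cY}\lesssim1/y .
\end{gathered}
\end{equation}

\begin{lemma}\label{erreq}
In $\cC'$ we have
\begin{equation}\label{err}
\dv\big(m^{-1}u^2\nabla\tilde q+\e^2m^{-1}\nabla\Delta\tilde\psi+\mathbf R\big)=0,\qquad \|\mathbf R\|_2\lesssim E+\e^2\|\nabla\bw\|_2 .
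\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vort} and \eqref{J}, $\dv(J(\bu)+\e^2\bj)=0$. By \eqref{star} and the definition of $\psi^*$,
\begin{align*}
J(\bu)&=J(\bu^*)+m^{-1}u^2\nabla\tilde q+O(|\bw|),\\
\e^2\bj&=\e^2m^{-1}\nabla\Delta\tilde\psi+m^{-1}P_{YYY}\be_2+O\big(\mu e^{-cY}+\e^2(1+|\nabla^3\psi_o|+|\nabla\bw|)\big).
\end{align*}
Since $\bu\cdot\nabla G(\psi)=0$, the field $J(\bu_o)$ has the same divergence as
\[
(\bw+\bu_l)\big(G(\psi)-G(0)\big)=O(|\bw|+\e e^{-cY}).
\]

It remains to examine $J(\bu^*)-J(\bu_o)$. We have
\[
u^*=u^P+O(\mu(1+Y)),\quad v^*=\e v^P+O(\e\mu Y),\quad \p_x\bu_o=O(\mu),\quad v_l=O(\e e^{-cY}).
\]
Also $(u_l,\p_xu_l,\e\p_yu_l,\p_xv_l)=(P_Y,P_{xY},P_{YY},0)+O(\mu e^{-cY})$. By \eqref{prY}, the second component of $J(\bu^*)-J(\bu_o)$ is therefore
\[
-m^{-1}(\bu^*\cdot\nabla u_l+\bu_l\cdot\nabla u_o)=-m^{-1}P_{YYY}+O(\mu e^{-cY}).
\]
The first component is $f+O(\mu e^{-cY})$, where $f=-\varsigma m^{-1}(|\bu^*|^2-|\bu_o|^2)$. The field $f\be_1$ has the same divergence as $-\be_2\int_y^{2d_0}f_x\,dy'$, which is $O(\e e^{-cY})$. Adding these expressions proves \eqref{err}.
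\end{proof}

\subsection{Positivity estimate}
Let $\zeta(y)$ be a cutoff which equals $1$ for $y\le d_0$ and is supported in $y<2d_0$. Put
\[
X_1=\|\nabla(\zeta\tilde q)\|_2,\qquad X_2=\e^2\|\bw\|_{H^2(\cC)} .
\]

\begin{lemma}\label{pos}
We have $X_1+X_2+\|\zeta\bu\cdot\nabla\bw\|_2\lesssim E$. As a function of $(x,S)$, where $S=\psi/\e$, the field $\zeta\bw$ is $O(E/\sqrt\e)$ in $C^{1/8}$.
\end{lemma}

\begin{proof}
Interpolation and Hardy's inequality give
\begin{equation}\label{int}
\e^2\|\nabla\bw\|_2^2\lesssim BX_2,\qquad \e^2\|\nabla\bw\|_4^2\lesssim\|\bw\|_\infty X_2=o(X_2),\qquad \|\zeta\tilde q/y\|_2\lesssim X_1 .
\end{equation}
Away from the wall, $\tilde\psi$ is bounded in $H^3$, and $\e^2\le E$. Near the wall, \eqref{err} bounds $\e^2\Delta^2\tilde\psi$ in $H^{-1}$ by $C(X_1+E+\e X_2)$. The $H^3$ estimate for the biharmonic Dirichlet problem gives
\begin{equation}\label{X2}
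X_2\lesssim X_1+E .
\end{equation}
Subtracting the first identities in \eqref{J} for $\bu$ and $\bu^*$, we find
\begin{equation}\label{key}
u^2\nabla^\perp\tilde q=\bu\cdot\nabla\bw+u\,\mathsf p\,\tilde q\,\be_1+O\big(|\bw|+\mu|\tilde q|/y\big).
\end{equation}
In particular $\|\zeta\bu\cdot\nabla\bw\|_2\lesssim X_1+B$.

Test \eqref{err} with $\zeta^2\tilde q$. Note that $\nabla\Delta\tilde\psi\cdot\nabla\tilde q=-\Delta\bw\cdot\nabla^\perp\tilde q$, and insert \eqref{key}. With $\Theta=\zeta^2/(mu^2)$, we obtain
\[
X_1^2\lesssim(E+\e X_2)(X_1+B)+X_2(B+\mu X_1)+|I_1|+|I_2|,
\]
where
\[
I_1=\e^2\int\Theta\,\Delta\bw\cdot(\bu\cdot\nabla\bw),\qquad I_2=\e^2\int\Theta u\,\mathsf p\,\tilde q\,\Delta w_1 .
\]
We claim that
\begin{equation}\label{I12}
|I_1|+|I_2|\lesssim\big(\e\|\nabla\bw\|_2+\e^2\|\nabla\bw\|_4^2\big)(X_1+B)+\e^2\|\nabla\bw\|_2^2 .
\end{equation}
For $I_2$, integrate by parts and use
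\[
|\nabla(\Theta u\mathsf p\tilde q)|\lesssim\e^{-1}|\nabla(\zeta\tilde q)|+(\e^{-1}+|\nabla\bw|)\,\zeta|\tilde q|/y .
\]
For $I_1$, the field $\bu\cdot\nabla\bw$ vanishes on the wall. Summing over $l=1,2$, we get
\[
\e^{-2}I_1=-\int\p_l\Theta\,\p_l\bw\cdot(\bu\cdot\nabla\bw)+\frac12\int(\bu\cdot\nabla\Theta)|\nabla\bw|^2-\int\Theta\,\p_l\bw\cdot(\p_l\bu\cdot\nabla\bw).
\]
We have $|\nabla\Theta|\lesssim\zeta(\e^{-1}+|\nabla\bw|)$. Since $\bu\cdot\nabla u=-u^2q_y$, we also have $|\bu\cdot\nabla\Theta|\lesssim1+\zeta|\nabla\tilde q|$. This handles the first two terms.

In the third term write $\bu=\bu^*+\bw$. The part which is cubic in $\nabla\bw$ vanishes pointwise, because the square of a trace-free $2\times2$ matrix is a multiple of the identity. The rest is $\Theta u_y^*\bw_y\cdot\bw_x+O(|\nabla\bw|^2)$. Here we use $u\bw_x=\bu\cdot\nabla\bw-v\bw_y$ and $|vu^*_y|\lesssim1+|\tilde q|/y$. This proves \eqref{I12}. By \eqref{int}, \eqref{X2} and Young's inequality, $X_1+X_2\lesssim E$.

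Now let $f=\zeta\bw$ and $\sigma=E/\sqrt\e$. In the variables $(x,S)$ we have shown that
\[
\|f\|_2+\|\p_xf\|_2\lesssim\sigma,\qquad \|\p_Sf\|_4^2\lesssim\sigma\|f\|_\infty .
\]
The last bound is the second inequality of \eqref{int}, applied to $\zeta\bw$. On a rectangle with sides $\rho^2$ in $x$ and $\rho\le1$ in $S$, the mean oscillation of $f$ is $O(\rho^{1/2}\|\p_xf\|_2+\rho^{1/4}\|\p_Sf\|_4)$. Summing over dyadic $\rho$ gives $\|f\|_{C^{1/8}}\lesssim\sigma+(\sigma\|f\|_\infty)^{1/2}$, and the last claim follows.
\end{proof}

\subsection{Decay estimate}
It remains to bound $B$. We first show that the source of $\tilde\psi$ is concentrated in $y\lesssim\e$.

\begin{lemma}\label{dec}
For $\xi\in H^1_0(\cC)$,
\[
\Big|\int\xi\,\Delta\tilde\psi\Big|\lesssim E\,\|e^{-cY}\xi/y\|_2+\e^{3/2}\|\nabla\xi\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\omega_p=\mathsf p/m_0$ and $\bu^P=(u^P,\e v^P)$. By \eqref{prY}, $\bu^P\cdot\nabla\omega_p=\e^2\p_y^2\omega_p$, and $\av{\p_y\omega_p}=0$ on the wall. So $\vartheta=\omega-\omega_p$ satisfies the hypothesis of Lemma \ref{band} in $y<d_0$, with
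\[
\mathbf f=\cF+\p_x\omega_p\,\be_1+\e^{-2}\Big(c_*+\int_y^{d_0}(\bu-\bu^P)\cdot\nabla\omega_p\,dy'\Big)\be_2 .
\]
The constant $c_*=-\av{(v-\e v^P)\omega_p}|_{y=d_0}$ makes the flux vanish, and it is exponentially small. The integrand is $O\big(\e^{-1}e^{-cY}(\mu+|\bw|+|\tilde q|/y)\big)$.

Let $\Sigma_n=\{n\e<\psi<(n+1)\e\}$. By Lemma \ref{pos} and the formula for $\e^2\bj$ in the proof of Lemma \ref{erreq},
\[
\|\mathbf f\|_{L^2(\Sigma_n)}\lesssim\e^{-2}Ee^{-cn}+\sqrt\e,\qquad \|\nabla\vartheta\|_{L^2(y<d_0)}\lesssim\e^{-2}E .
\]
Let $n\le n_1=\lceil\ell/\e\rceil$. Lemma \ref{band}(iii), followed by Lemma \ref{band}(i), shows that $\vartheta$ differs from a constant by $O(\e^{-1}Ee^{-cn}+\e^{3/2})$ in $L^2(\Sigma_n\cup\Sigma_{n+1})$. Add these estimates from $n$ to $n_1$, and use Lemma \ref{out}(ii) on $\Sigma_{n_1}$. The result is
\[
\|\vartheta-G(\psi)\|_{L^2(\Sigma_n)}\lesssim\e^{-1}Ee^{-cn}+\ell\sqrt\e .
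\]
On $\cC\cap\Omega_\ell$, the function $\vartheta-G(\psi)$ is $O(\e)$ in $L^2$. Moreover $\Delta\tilde\psi=m(\vartheta-G(\psi))+O(\mu\e^{-1}e^{-cY})$ in $\cC'$. Hence
\[
y\Delta\tilde\psi=e^{-cY}f_1+f_2\quad\text{for }y<2\sqrt\e,\qquad \|f_1\|_2\lesssim E,\quad\|f_2\|_2\lesssim\e^{3/2}.
\]
Split $\xi$ by a cutoff at $y\simeq\sqrt\e$. By Hardy's inequality, both pieces are $O(\|\nabla\xi\|_2)$ in $H^1$. Apply the last formula to the piece near the wall, and Lemma \ref{out}(iii) to the other piece.
\end{proof}

\subsection{Linearized Prandtl equations}

\begin{lemma}\label{lin}
Let $\sigma\to0$, $E\lesssim\sqrt\e\sigma$ and $\e=o(\sigma)$. Along a subsequence, $\varphi_y(\cdot,0)/\sigma$ converges uniformly to a Lipschitz function $a$, and
\begin{equation}\label{bw}
\av a=\int_0^\infty S\,\av{a'(\cU^{-1}-U_0^{-1})}\,dS .
\end{equation}
If $a=0$, then $\|\bw\|_{L^2(y<K\e)}=o(\sqrt\e\sigma)$ for every $K$.
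\end{lemma}

\begin{proof}
The limit $a$ exists because $\mu\lesssim\sigma$. We use the variables $(x,Y)$. By Lemma \ref{pos}, $w_1/\sigma$ converges locally uniformly to some $\hat w$, and $w_2/(\e\sigma)$ is bounded in $L^2_{\rm loc}$. By the same lemma, $\hat w$, $\hat w_{YY}$ and $u^P\hat w_x+v^P\hat w_Y$ belong to $L^2(\T\times\mathbb R_+)$. Hence $\hat w_Y$ and $\hat w_x$ do too. It follows that $(u-u^P,\,v/\e-v^P)/\sigma$ converges weakly in $L^2_{\rm loc}$ to $(\hat u,\hat v)=(\hat\psi_Y,-\hat\psi_x)$, where
\[
\hat\psi=\int_0^Y\hat w\,dY'+a(x)Y(1-e^{-Y}).
\]

Write $\dv(J(\bu)+\e^2\bj)=0$ in these variables. We have $mJ_1=(uv)_x+(v^2)_y-\varsigma|\bu|^2$ and $mJ_2=-(u^2)_x-(uv)_y$. Therefore, in distributions,
\[
\p_Y\big((u^2)_x+(uv/\e)_Y-u_{YY}\big)=O(\e).
\]
Subtract \eqref{prY}, divide by $\sigma$ and pass to the limit. We find that
\[
u^P\hat u_x+v^P\hat u_Y+\hat u\,u^P_x+\hat v\,u^P_Y-\hat u_{YY}-U_0a'
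\]
is independent of $Y$. It belongs to $L^2(\T\times\mathbb R_+)$, so it vanishes.

Let $z=\hat u-\hat\psi\,u^P_Y/u^P$. In the von Mises variables of $u^P$, the last equation becomes
\[
z_x-(\cU z)_{SS}=U_0a'/\cU,\qquad z|_{S=0}=0,\qquad z-a\in L^2(\T\times\mathbb R_+).
\]
Thus $-\av{\cU z}_{SS}=U_0\av{a'(\cU^{-1}-U_0^{-1})}$, which decays exponentially. Consequently $\av{\cU z}\to U_0\av a$ at an exponential rate. Multiplying by $S$ and integrating gives \eqref{bw}.

If $a=0$, Kato's inequality shows that $\av{\cU|z|}$ is convex. This function is nonnegative, square integrable and zero at $S=0$, so $z=0$. Then $\hat\psi/u^P$ is independent of $Y$ and vanishes at $Y=0$. Hence $\hat w=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
We first show that $B\lesssim\sqrt\e\mu$. Otherwise, along a subsequence, $B/E\to1$ and $\mu=o(\sigma)$, where $\sigma=E/\sqrt\e$. Then $\|\bw\|_{L^2(y<K\e)}=o(E)$ for every $K$. This follows from Lemma \ref{lin} if $\sigma\to0$, and from $\|\bw\|_\infty\to0$ if $\sigma\gtrsim1$. Lemma \ref{dec} with $\xi=\tilde\psi$, and Hardy's inequality, give
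\[
B^2\lesssim E\|\bw\|_{L^2(y<K\e)}+e^{-cK}EB+\e^{3/2}B .
\]
For large $K$ this is a contradiction. Thus
\begin{equation}\label{Emu}
E\lesssim\sqrt\e\mu,\qquad \|\zeta\bw\|_\infty\lesssim\mu .
\end{equation}
Next take $\xi=\Delta^{-1}\tilde\psi$ in Lemma \ref{dec}. This gives $\|\tilde\psi\|_2\lesssim\sqrt\e E+\e^{3/2}=o(\e)$. Since $\Delta\tilde\psi=O(\e)$ in $L^2_{\rm loc}(\cC)$, we conclude that
\begin{equation}\label{close}
\psi-\psi_o\ \text{ is $o(\e)$ in $L^2(\cC)$ and in $H^1_{\rm loc}(\cC)$, and $O(\e)$ in $H^2_{\rm loc}(\cC)$.}
\end{equation}

Near each wall define $\Psi=\psi+\chi_0(\psi_o-\psi)$, where $\chi_0(y)$ equals $1$ near $0$ and is supported in $y<d_0/2$. By \eqref{close},
\[
m^{-1}\Delta\Psi=G(\Psi)+(1-\chi_0)(\omega-G(\psi))+o(\e)\quad\text{in }L^2(\T\times I).
\]
Since $\Psi\to\psi_e$ in $C^1$, part (b) follows from Lemma \ref{out}(ii) and (iii).

We now compare $\mu$ with $M$. By \eqref{close}, the nonzero Fourier modes of $\psi$ and $\psi_o$ are $O(A)$ in $L^2(\cC)$. So are those of $G(\psi)$, as $G$ is Lipschitz. Elliptic regularity gives $v_o=O(A)$ in $H^1(y<5d_0/2)$. By \eqref{Emu} and \eqref{close}, it follows that $v=O(A+\e^{1/4}\mu)$ in $L^4(y<5d_0/2)$. Now $\Delta\varphi_x=-mG'(\psi)v-\e b'''$, and $\varphi_x=0$ on the wall. The $W^{2,4}$ estimate gives
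\begin{equation}\label{phix}
\|\nabla\varphi_x\|_{L^\infty(\cC')}\lesssim A+\e^{1/4}\mu .
\end{equation}
Also $\av{\varphi_y}=\bar U-U+O(\e)$ on $\cC'$, by \eqref{close}. Hence $\mu\lesssim M$.

Part (a) follows from \eqref{Emu}, \eqref{close} and $\bu^*-\bu^a=O(\mu)$. Part (c) follows from \eqref{phix} and \eqref{bw}.
\end{proof}

\section{Estimates near the critical circles}

Put $\delta=\sqrt A$, so that $\sqrt\e\le\delta\to0$. This section proves the following proposition.

\begin{proposition}\label{crit}
Along a subsequence, $\e/A\to\lambda$ and $\phi/A\to\phi_\infty$ uniformly, where $\lambda+\|\phi_\infty\|_\infty=1$. The limit belongs to $H^1(\Omega)$ and solves
\begin{equation}\label{limray}
\Delta\phi_\infty=V\phi_\infty,\qquad \av{\phi_\infty}=0,\qquad \phi_\infty=\lambda(b_i-\av{b_i})\ \text{ on the walls}.
\end{equation}
Moreover $\|\bu-\bu^a\|_\infty\lesssim\delta$, and $(\bu-U\be_1)/\delta\to U_*\be_1$ locally uniformly. Here $U_*$ vanishes on the walls and
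\begin{equation}\label{Ustar}
(m^{-1}U_*')'=-\sum_k\omega_e'(y_k)W(h_k)\boldsymbol\delta_{y_k},\qquad h_k=\frac{2\phi_\infty(\cdot,y_k)}{U'(y_k)} .
\end{equation}
If $\cF=0$ near the critical circles, then $M+\|\phi\|_{H^2}+\|\bu-\bu^a\|_\infty\lesssim A$.
\end{proposition}

\subsection{Estimates outside the eyes}
The functions $\bar U$ are bounded in $H^2\subset C^{1,1/2}$ and tend to $U$ in $C^1$. So $\bar U$ has one zero $y_k^\e\to y_k$ for each $k$, and no others. Let $t(y)=\min(1,\min_k|y-y_k^\e|)$. Then $|\bar U|\simeq t$. The Gagliardo--Nirenberg inequality gives
\[
\|\nabla\phi\|_\infty\lesssim\|\phi\|_\infty^{1/2}\|\phi\|_{H^3}^{1/2}\lesssim\delta .
\]
Fix $K_1$ large and $T_0$ small, and let $K_1\delta\le T\le T_0$. The streamlines in $\{t\simeq T\}$ are graphs with oscillation $O(A/T)$. They form bands of speed $T$ and width $\simeq T$, with $\tau/H\lesssim\e T^{-3/2}\le\e^{1/4}$.

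We label a streamline by the number $\eta$ for which $\psi=\bar\Psi(\eta)$ on it, chosen in the same interval between critical circles. For this purpose $\bar\Psi$ and $\omega_e$ are extended slightly past the walls. Put $\gamma=\Gamma\circ\bar\Psi$. Then $\gamma'=0$ on a set $I_\ell$, which consists of two intervals of length $O(\ell)$ at the walls. Elsewhere $\gamma(\eta)=[\omega]$.

\begin{lemma}\label{zone}
For $K_1\delta\le T\le T_0$, and for regular $I$,
\begin{gather}
\int_{t<T}|\nabla\omega|^2\lesssim T,\qquad \|\cE\|_{L^2(T<t<2T)}\lesssim\e,\label{z1}\\
\int_{T<t<2T}|\gamma'-\omega_e'|\,dy\lesssim\|\nabla\phi\|_\infty+\frac AT,\qquad \int_{I\setminus I_\ell}|\gamma'-\omega_e'|\,dy\lesssim\|\phi\|_{H^1}+\sqrt\e M .\label{z2}
\end{gather}
There are constants $c_k$ such that $\|\omega-c_k\|_{L^2(|y-y_k^\e|<K\delta)}\le C_K\delta^{3/2}$ for every $K$.
\end{lemma}

\begin{proof}
Let $D(T)=\int_{t<T}|\nabla\omega|^2$. Lemma \ref{band}(ii) gives $D(T)\lesssim T+\e^{1/4}D(4T)$. Applying this twice and using Lemma \ref{out}(i), we get $D(T)\lesssim T+\sqrt\e\lesssim T$. The bound on $\cE=\omega-[\omega]$ then follows from Lemma \ref{band}(i).

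In particular, some streamline with $t\simeq K_1\delta$ has $\|\omega-[\omega]\|_{L^2_x}\lesssim\e/\sqrt\delta\le\delta$. Let $c_k=[\omega]$ on it. Integrating $\omega_y$ from this streamline proves the last claim.

For $\eta\notin I_\ell$ we have $\gamma'(\eta)=\bar U(\eta)[\omega_y/u]$. By \eqref{flux},
\begin{equation}\label{gam}
\gamma'(\eta)-\omega_e'(\eta)=\Big[\omega_y\Big(\frac{\bar U(\eta)}u-1\Big)+qj_1-\big(\cF_2(x,y)-\cF_2(x,\eta)\big)\Big].
\end{equation}
Put $\phi^\flat=\psi-\bar\Psi$. On the streamline, $|y-\eta|\lesssim|\phi^\flat|/t$ and $u=\bar U(y)+\phi^\flat_y$. So the right side of \eqref{gam} is bounded by a constant times
\[
\big[\,(|\nabla\phi^\flat|/t+|\phi^\flat|/t^2)(1+|\nabla\omega|)\,\big].
\]
Integrate in $\eta$. Near the critical circles use $\phi^\flat=\phi$ and \eqref{z1}. On $I$ use Lemma \ref{out}(i) and Proposition \ref{wall}(a).
\end{proof}

Let $K\ge4K_1$. At a point with $t>K\delta$, define $\eta$ by $\bar\Psi(\eta)=\Psi(x,y)$. Then $\eta-y=\phi/\bar U+O(A^2/t^3)$. Since $\Gamma(\Psi)=\gamma(\eta)$,
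\begin{equation}\label{decomp}
m^{-1}\Delta\Psi=\gamma(y)+\frac{\omega_e'}{\bar U}\phi+\cE_1+\cE,\qquad |\cE_1|\lesssim\frac{A^2}{t^3}+\int_{|y'-y|\le CA/t}|\gamma'-\omega_e'|\,dy' .
\end{equation}
By Fubini's theorem and \eqref{z2}, the zone $T<t<2T$ contributes $O(A\delta/T)$ to the $L^1_yL^\infty_x$ norm of $\cE_1$. The region $t>T_0$ contributes $o(A)$. Summing over dyadic $T$, and using \eqref{z1} for $\cE$, we get
\begin{equation}\label{E1}
\|\cE_1\|_{L^1_yL^\infty_x(t>K\delta)}\lesssim A/K+o(A),\qquad \|\cE\|_{L^1_yL^2_x(K\delta<t<T)}\lesssim\e\sqrt T .
\end{equation}
Therefore
\begin{equation}\label{eqphi}
\Delta\phi=V_K\phi+f-\av f,\qquad V_K=\frac{m\omega_e'}{\bar U}\mathbf 1_{t>K\delta},\qquad \|f\|_{L^1_yL^2_x}\le C_KA ,
\end{equation}
where $f=m(\cE_1+\cE)$ for $t>K\delta$, and $f=m(\omega-c_k)$ for $|y-y_k^\e|<K\delta$.

Near $y_k^\e$, the $C^{1,1/2}$ bound shows that $m\omega_e'/\bar U$ is a constant multiple of $(y-y_k^\e)^{-1}$ plus $O(t^{-1/2})$. The cutoff in $V_K$ is symmetric about $y^\e_k$. Hence a primitive of $V_K$ converges to $\Lambda$ in $L^2$.

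\begin{lemma}\label{reg}
We have $\|\phi\|_{H^1}+\|\phi_x\|_{L^\infty_yL^2_x}\lesssim A$ and $\|\nabla\phi\|_\infty\lesssim A^{3/5}$.
\end{lemma}

\begin{proof}
Fix $K$. Subtract from $\phi$ a smooth $O(\e)$ extension of its boundary values, supported near the walls. This preserves \eqref{eqphi}. Let $\phi_n,f_n$ be the Fourier coefficients in $x$, and let $\mathbf z_n=(in\phi_n,\phi_n')$. By \eqref{form},
\[
|n|\,\|\phi_n\|_\infty^2\lesssim\|\mathbf z_n\|_2^2\lesssim\|f_n\|_1\|\phi_n\|_\infty+\|\phi_n\|_2^2 .
\]
For large $|n|$ this gives $a_n:=|n|^{1/2}\|\mathbf z_n\|_2\lesssim\|f_n\|_1$. For the other $n$ it gives $a_n\lesssim A$. By Minkowski's inequality, $\sum a_n^2\lesssim A^2$. This proves the first claim.

The numbers $a_n'=n^2\|\mathbf z_n\|_2+\|\mathbf z_n\|_{H^2}$ are bounded in $\ell^2$, and
\[
\|\mathbf z_n\|_\infty\lesssim\|\mathbf z_n\|_2^{3/4}(a_n')^{1/4}\le|n|^{-3/5}a_n^{3/5}(a_n')^{2/5}.
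\]
The second claim follows from H\"older's inequality.
\end{proof}

By Lemma \ref{reg}, a subsequence of $\phi/A$ converges uniformly, and weakly in $H^1$, to some $\phi_\infty$. Moreover $h_k\in H^1(\T)$.

\subsection{The limit in the eyes}
Fix $k$, and write $h=h_k$, $h^*=\max h$ and $\kappa=\omega_e'(y_k)$. In the rest of this section, $Y=(y-y_k^\e)/\delta$. By Lemma \ref{zone}, the functions $(\omega-c_k)/\delta$, $\omega_y$ and $\omega_x$ are bounded in $L^2_{\rm loc}(dx\,dY)$. Along a subsequence they converge weakly to $\varpi$, $\varpi_Y$ and $0$ respectively.

\begin{lemma}\label{eye}
Up to an additive constant,
\[
\varpi(x,Y)=\frac\kappa2\,\sgn(Y)\int_{h^*}^{\max(Y^2+h(x),\,h^*)}\frac{dc}{\av{\sqrt{c-h}\,}} .
\]
\end{lemma}

\begin{proof}
Let $c^\e=2(\psi-\bar\Psi(y_k^\e))/(U'(y_k)A)$. By Lemma \ref{reg}, locally uniformly,
\[
c^\e\to Y^2+h(x),\qquad \p_Yc^\e\to2Y,\qquad \delta\,\p_xc^\e\to0 .
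\]
Also $\cF_2$ converges to a function $F_*(x)$ with $\av{F_*}=-\kappa$. For $c>h(x)$, put $\varpi_\pm(x,c)=\varpi(x,\pm\sqrt{c-h(x)})$.

{\bf Step 1:} \emph{Transport.} Test \eqref{vort} with $\xi(x,c^\e)\mathbf 1_{\pm Y>0}$, where $\xi\in C_c^\infty(\{c>h(x)\})$. The viscous term is $O(\e^2)=o(\delta^3)$. After division by $\delta^3$, the limit is $\iint\varpi_\pm\,\xi_x\,dx\,dc=0$. So $\varpi_\pm$ is constant on each horizontal segment of $\{c>h(x)\}$. It is locally $H^1$ in $c$, and hence continuous.

{\bf Step 2:} \emph{Open streamlines.} For $c>h^*$, the function $\varpi_\pm$ depends only on $c$. Multiply \eqref{flux} by a test function of $c^\e$, integrate, and pass to the limit. We get
\begin{equation}\label{f0}
\av{\varpi_Y+F_*}=0\quad\text{along }Y=\pm\sqrt{c-h},\quad\text{for a.e. }c>h^* .
\end{equation}
Since $\varpi_Y=2Y\varpi_\pm'(c)$, this means that $\varpi_\pm'(c)=\pm\kappa/(2\av{\sqrt{c-h}\,})$.

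{\bf Step 3:} \emph{The two separatrices carry the same value.} For $x$ outside a null set $N$ we have $\varpi(x,\cdot)\in H^1_{\rm loc}(\mathbb R)$. Thus
\begin{equation}\label{cont}
\varpi_+(x,c)-\varpi_-(x,c)\to0\quad\text{as }c\downarrow h(x),\qquad x\notin N .
\end{equation}
If $h$ is constant, this completes the proof. Otherwise take $x_0$ with $h(x_0)<h^*$. For $h(x_0)<c<h^*$, let $x(c)$ be the first point to the right of $x_0$ where $h=c$. By Step 1, $\varpi_\pm(x_0,c')=\varpi_\pm(x(c),c')$ for all $c'>c$. By \eqref{cont}, $\varpi_+(x_0,c)=\varpi_-(x_0,c)$ whenever $c\notin h(N)$. The set $h(N)$ is null because $h$ is absolutely continuous. Letting $c\uparrow h^*$, we obtain $\varpi_+(h^*)=\varpi_-(h^*)$.

{\bf Step 4:} \emph{Closed streamlines.} Apply Lemma \ref{band}(ii) to two bands at $Y\simeq\pm K$, with $K$ large. By \eqref{z1}, $\int_D\bj\cdot\nabla\omega\,dx\,dy=O(\e^{1/4}\delta)$. Divide by $\delta$ and use weak lower semicontinuity. This gives
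\[
\iint_{D_\infty}(\varpi_Y+F_*)\varpi_Y\,dx\,dY\le0,
\]
where $D_\infty$ lies between two curves $Y=\pm\sqrt{c_\pm-h}$ with $c_\pm>h^*$. By \eqref{f0}, the part of the integral over $\{Y^2+h>h^*\}$ vanishes. By Step 3, the integral of $F_*(x)\varpi_Y$ over $\{Y^2+h<h^*\}$ also vanishes. Hence $\varpi_Y=0$ in $\{Y^2+h<h^*\}$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
\emph{Nonzero modes.} Divide \eqref{eqphi} by $A$ and test with $\xi\in C_c^\infty(\Omega)$ such that $\av\xi=0$. The zone $|y-y_k^\e|<K\delta$ contributes, in the limit,
\[
m(y_k)\int_\T\xi(x,y_k)\int_{-K}^K\varpi\,dY\,dx .
\]
This vanishes, since by Lemma \ref{eye} the inner integral is independent of $x$. The contribution of $\cE$ tends to zero, by \eqref{E1} and Proposition \ref{wall}(b). That of $\cE_1$ is $O(1/K)$. Finally $V_K\phi/A\to V\phi_\infty$ in distributions. Letting $K\to\infty$ gives \eqref{limray}.

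\emph{Zero mode.} As functions of the level $c>h^*$, the streamline means of $(\omega-c_k)/\delta$ are bounded in $H^1_{\rm loc}$. So they converge locally uniformly to $\varpi_\pm$. Hence the increment of $(\gamma-\omega_e)/\delta$ from $y_k^\e-K\delta$ to $y_k^\e+K\delta$ tends to
\[
\omega_e'(y_k)\Big(\int_{\max h_k}^{K^2}\frac{dc}{\av{\sqrt{c-h_k}\,}}-2K\Big).
\]
By \eqref{z2} and Lemma \ref{reg}, the variation of $\gamma-\omega_e$ on $\{t>K\delta\}\setminus I_\ell$ is $O(\delta/K)+o(\delta)$. Take the mean of \eqref{decomp}, and note that the sets $I_\ell$ and $\{t<K\delta\}$ contribute $O(\ell^2)+C_K\delta^2$ in $L^1$. Letting $K\to\infty$, we obtain
\begin{equation}\label{mean}
m^{-1}(\bar U-U)'=\text{const}-\delta\sum_k\omega_e'(y_k)W(h_k)\mathbf 1_{y>y_k}+o(\delta)\quad\text{in }L^1 .
\end{equation}

Suppose that $\delta=o(M)$. Proposition \ref{wall}(c) with $\sigma=M$ shows that $\bar U-U=o(M)$ on both walls. Then \eqref{mean} gives $\|\bar U-U\|_\infty=o(M)$, which is absurd. Thus $M\lesssim\delta$. Now Proposition \ref{wall}(c) with $\sigma=\delta$ shows that $\bar U-U=o(\delta)$ on the walls. So $(\bar U-U)/\delta\to U_*$ uniformly.

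By Lemma \ref{reg}, $\|\nabla\phi\|_\infty=o(\delta)$. Interpolation between $H^2_{\rm loc}$ and $H^3_{\rm loc}$ gives $\nabla(\Psi-\psi)=o(\sqrt\e)$ locally uniformly. With Proposition \ref{wall}(a), this proves the two assertions about $\bu$.

\emph{The case $\cF=0$ near the critical circles.} On a fixed zone $t<T_1$ we use Lemma \ref{out}(iv). Elsewhere $m^{-1}\Delta\Psi=\gamma(y)+O(A)$ in $L^2$, by Lemma \ref{out}(ii) and Proposition \ref{wall}(b). Thus $\|\phi\|_{H^2}\lesssim A$.

The increment of $\gamma-\omega_e$ across the zone is $O(\e^2)$. By \eqref{z2}, the right side of \eqref{mean} can therefore be replaced by $\text{const}+O(A+\sqrt\e M)$. The argument above gives $M\lesssim A$.

Finally, where $\Psi=\psi$ we have $\Delta\phi=f_1+f_2$ with $\|f_1\|_4\lesssim A$. Here $f_2$ consists of the nonzero modes of $m(\omega-G(\psi))$, cut off near the walls and the critical circles. By Lemma \ref{out}, $\|f_2\|_{H^{-1}}\lesssim\e^2$ and $\|f_2\|_{H^1}\lesssim1$. Agmon's inequality gives $\|\nabla\Delta^{-1}f_2\|_\infty\lesssim\e$. By interior estimates, $|\nabla\phi|\lesssim A$ at distance at least $d_0$ from the walls. Proposition \ref{wall}(a) covers the rest of $\Omega$.
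\end{proof}

\section{Existence of solutions}

We use the following known property of the Leray--Schauder degree; see \cite{IMV,IV}. Let the circle group act continuously by linear isometries on a Banach space $\mathcal X$, with fixed subspace $\mathcal X_0$. Let $\mathcal O$ be a bounded open invariant set. Let $\mathcal T:\overline{\mathcal O}\to\mathcal X$ be compact and equivariant, with no fixed point on $\p\mathcal O$. Then
\begin{equation}\label{deg}
\deg(I-\mathcal T,\mathcal O,0)=\deg\big((I-\mathcal T)|_{\mathcal X_0},\mathcal O\cap\mathcal X_0,0\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Under (H2), the number $\lambda$ in Proposition \ref{crit} is positive, since otherwise $\phi_\infty=0$ as well. Thus $A\lesssim\e$. So every admissible sequence has a subsequence with $\|\bu-\bu^a\|_\infty\lesssim\sqrt\e$. The bound is $\lesssim\e$ if $\mathbf F$ vanishes near the critical circles.

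It follows by contradiction that there are $\e_0,\rho_0,C$ with the following property. For $\e<\e_0$ and $\alpha\in[0,1]$, every solution with data \eqref{hom} satisfies
\begin{equation}\label{gap}
\|\bu^\e-\bu^a_\alpha\|_\infty\le\rho_0\quad\Longrightarrow\quad\|\bu^\e-\bu^a_\alpha\|_\infty\le C\sqrt\e<\rho_0 ,
\end{equation}
with $C\e$ in the special case.

For $\alpha=1$ we have $\phi_\infty=\lambda\phi_1$. Moreover $\omega_e'(y_k)=-\varrho_k\bar F_u(\varrho_k)$ and $U'(y_k)=\varrho_k^2u_e'(\varrho_k)$. By the scaling of $W$, \eqref{Ustar} says that $U_*=\sqrt\lambda\,ru_{1/2}$. This proves \eqref{corr}. The convergence of the vorticity is Lemma \ref{out}(i).

It remains to produce a solution. Fix $\e<\e_0$ and let $\mathcal X=C(\overline{\mathcal A};\mathbb R^2)$. For $\mathbf v\in\mathcal X$, let $\mathcal T_\alpha\mathbf v$ be the solution $\mathbf z$ of the Stokes problem
\[
-\e^2\Delta\mathbf z+\nabla p=\e^2\mathbf F_\alpha-\nabla\cdot(\mathbf v\otimes\mathbf v),\qquad\nabla\cdot\mathbf z=0,\qquad \mathbf z|_{r=r_i}=g_{i,\alpha}\be_\theta .
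\]
By the $W^{1,4}$ Stokes estimate, $\mathcal T_\alpha$ is a compact homotopy. Its fixed points are the smooth solutions of \eqref{ns} with data \eqref{hom}. Let $\mathcal O_\alpha$ be the open ball of radius $\rho_0$ about $\bu^a_\alpha$. Its center is continuous in $\alpha$ by Lemma \ref{prl}. By \eqref{gap}, $\deg(I-\mathcal T_\alpha,\mathcal O_\alpha,0)$ is independent of $\alpha$.

At $\alpha=0$ the center is $u_e\be_\theta$, and $\mathcal T_0$ commutes with rotations. It maps the rotation invariant fields into the fields $f(r)\be_\theta$. On the latter it is constant and equal to $u_e\be_\theta$, since the nonlinear term is then a gradient. By \eqref{deg} and the reduction property of the degree, the degree equals $1$. So $\mathcal T_1$ has a fixed point in $\mathcal O_1$.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main} and Lemma \ref{gen}(i).

\section{Nonexistence at a resonance}

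\subsection{Choice of the data}
Take $g_0=-1$, and take $g_1>0$ as in \eqref{ex}. Then $b_0=0$. After a rotation, the first harmonic of $b_1$ is $\beta\cos x$ with $\beta>0$.

Put $y_-=\log r_0$ and fix $y_1\in(y_-,0)$. Choose a smooth function $\mathfrak u$ with $\mathfrak u(y_-)=-1$ and $\mathfrak u(0)=1$, which equals $\sinh(y-y_1)$ near $y_1$ and has no other zero. Let
\[
\mathfrak g(y)=\int_{y_-}^y\Big(\frac1{\mathfrak u^2}-\frac1{\sinh^2(y'-y_1)}\Big)dy'-\coth(y-y_1)+\coth(y_--y_1).
\]
Then $\mathfrak g'=\mathfrak u^{-2}$ away from $y_1$. The number $\mathfrak g(0)$ is negative if $\mathfrak u=\sinh(y-y_1)$ except very near the walls. It is positive if $|\mathfrak u|$ is then made small enough on some interval. So we can arrange that $\mathfrak g(0)=0$.

Put $u_e(e^y)=\mathfrak u(y)$. Then $\omega_e'=V=0$ near $y_1$. The function $-\mathfrak u\mathfrak g$ is smooth, is positive in $(y_-,0)$ and vanishes at the ends. By \eqref{quot} it is the ground state of $\mathcal H$, with eigenvalue $-1$. Let $\phi_0$ be its multiple with maximum $1$. The solutions of \eqref{ray} in $H^1_0$ are then spanned by $\phi_0\sin x$ and $\xi:=\phi_0\cos x$.

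Fix $\zeta_0\in C_c^\infty(y_1,0)$ with $\zeta_0\le0$ and $\zeta_0\not\equiv0$, and put $\zeta_1=e^y\zeta_0$. Define the force by
\begin{equation}\label{force}
\cF=\big(0,\,-\omega_e'+Lf(y)\cos x\big),\qquad f(y)=\int_{y_1}^y\frac{2U\,(m^{-1}\zeta_1')'}{\phi_0}\,dy' ,
\end{equation}
where $L$ is a large constant. This force vanishes near $y=y_1$, and it selects $u_e$ for every $L$.

\subsection{Proof of Theorem \ref{neg}}
Suppose that the conclusion fails. Then there is an admissible sequence with these data and $\alpha=1$, and Proposition \ref{crit} applies, including its last assertion. Testing \eqref{limray} with $\xi$ gives $\lambda\beta\phi_0'(0)=0$. Hence $\e=o(A)$, and $\phi_\infty=\phi_0\cos(x-x_0)$ for some $x_0$. Also $\phi/A\rightharpoonup\phi_\infty$ in $H^2$.

On each side of $y_1$, freeze $\Gamma$ beyond a fixed level inside the zone of Lemma \ref{out}(iv). Then $\Gamma(\Psi)$ is constant on each side near $y_1$, the two constants differ by $O(\e^2)$, and
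\begin{equation}\label{glob}
\Delta\Psi=m\Gamma(\Psi)+m\cE,\qquad \cE/\e\rightharpoonup0\ \text{ in }L^2(\Omega).
\end{equation}

{\bf Step 1:} \emph{The phase.} Multiply \eqref{glob} by $\Psi_x=\phi_x$ and integrate. The term $m\Gamma(\Psi)\Psi_x$ is an $x$-derivative, and $\phi_x/A$ converges strongly in $L^2$. So
\[
\e\int_\T b_1'(x)\,\phi_y(x,0)\,dx=o(\e A).
\]
Hence $\sin x_0=0$. That is, $\phi_\infty=\iota\xi$ with $\iota=\pm1$.

{\bf Step 2:} \emph{A sign condition.} Green's formula and \eqref{glob} give, for small $\e$,
\begin{equation}\label{Q}
Q:=\int_\Omega\big(m\Gamma(\Psi)-V\phi\big)\xi=\pi\beta|\phi_0'(0)|\,\e+o(\e)>0 .
\end{equation}
We shall show that $Q/A^2$ has a negative limit.

{\bf Step 3:} \emph{The mean flow.} By Proposition \ref{crit}, $\psi-\bar\Psi$ is $O(A)$ in $W^{1,\infty}(\Omega_\ell)$. By \eqref{gam}, $(\gamma'-\omega_e')/A$ is then bounded in $L^2$ outside $I_\ell$. Let $\gamma_1$ be its weak limit. It vanishes near $y_1$.

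Away from the walls and from $y_1$, the three quotients
\[
\frac1A\Big(\frac{\bar U(\eta)}u-1\Big),\qquad \frac qA,\qquad \frac{y-\eta}A
\]
converge strongly in $L^2$. Their limits are $-(\phi_\infty/U)_y$, $-\p_x\phi_\infty/U$ and $-\phi_\infty/U$, and each has zero mean in $x$. Also $\nabla\omega\rightharpoonup\omega_e'\be_2$ there. So only the nonradial part of the force survives in the limit of \eqref{gam}, and
\[
\gamma_1=\frac{\iota Lf'\phi_0}{2U}=\iota L\,(m^{-1}\zeta_1')' .
\]

The mean of $\Gamma(\Psi)$ is $\gamma+o(A)$ in $L^1$, as in \eqref{decomp}. By \eqref{glob} and $M\lesssim A$, a subsequence of $(\bar U-U)/A$ converges uniformly to a function $U_1$ with $(m^{-1}U_1')'=\gamma_1$. Apply Proposition \ref{wall}(c) with $\sigma=A$. Here $a=U_1+\p_y\phi_\infty$, so $|U_1|\le C_0|\phi_0'|$ on the walls. Therefore
\[
U_1=\iota L\zeta_1+U_2,
\]
where $(m^{-1}U_2')'=0$ and $U_2$ is bounded independently of $L$.

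{\bf Step 4:} \emph{The quadratic term.} Define $\eta$ by $\bar\Psi(\eta)=\Psi(x,y)$. Since $\av\xi=0$, we may replace $\Gamma(\Psi)$ in \eqref{Q} by
\[
\gamma(\eta)-\gamma(y)=\omega_e(\eta)-\omega_e(y)+\int_y^\eta(\gamma'-\omega_e')\,dy' .
\]
A fixed neighborhood of $y_1$ contributes nothing. Elsewhere, Taylor's formula gives
\[
m\big(\omega_e(\eta)-\omega_e(y)\big)-V\phi=A^2\Big(-\frac{VU_1}U\phi_\infty+c(y)\phi_\infty^2+o(1)\Big)
\]
for some function $c(y)$. The term $c(y)\phi_\infty^2\xi$ has zero integral in $x$.

In the integral term, the set $I_\ell$ contributes $O(A\ell(A+\ell))=o(A^2)$ to $Q$, because $\xi$ vanishes on the walls. The rest of that term, divided by $A^2$, converges weakly in $L^2$ to $\gamma_1\phi_\infty/U$. To see this, write the integral as $\eta-y$ times a mean over the points $y+\rho(\eta-y)$, $0\le\rho\le1$, and note that these maps tend to the identity in $C^1$. Consequently
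\[
\lim\frac Q{A^2}=\iota\pi\int\frac{m\gamma_1-VU_1}U\,\phi_0^2\,dy=\pi L\int\frac{\zeta_0''-(V+1)\zeta_0}{\mathfrak u}\,\phi_0^2\,dy-\iota\pi\int\frac{VU_2}U\,\phi_0^2\,dy .
\]
By \eqref{var}, the first term on the right equals $2\pi L\int\zeta_0\mathfrak u\,((\phi_0/\mathfrak u)')^2\,dy$. This is a negative constant times $L$. The second term is bounded independently of $L$. For large $L$ the limit is negative, whichever sign $\iota$ has. This contradicts \eqref{Q} and proves Theorem \ref{neg}.\qed

\end{document}
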